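\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\MR}{M^2\times\mathbb{R}_1}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Sharp Calabi-Bernstein results]
{Sharp Calabi-Bernstein results for maximal surfaces in Lorentzian products with small area growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximal surfaces in the Lorentzian product $\MR$ over a complete surface $M$ whose Gaussian curvature $K$ may change sign. Suppose that $M$ has finite topology and one end, and that the area $A(r)$ of its metric discs satisfies $\limsup A(r)/r^2<2$. We prove that every entire maximal graph is then a slice. Nothing is assumed about the curvature of $M$, or about the height or the slope of the graph, and the constant $2$ is optimal. When the negative part $K^-$ of the curvature is integrable the optimal constant becomes $\pi$, and we also treat the critical value. As a result, if $\int K^-\log(1+r)<\infty$, the rigidity obtained by Albujer and Al\'\i as for non-flat surfaces with $K\geq0$ holds if and only if the total curvature of $M$ is positive. The logarithmic weight is sharp.
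\end{abstract}

\maketitle

\section{Introduction}

Maximal surfaces are the spacelike critical points of area in a Lorentzian $3$-manifold. The model for their global theory is the Calabi-Bernstein theorem: in the Lorentz-Minkowski space $\R^3_1$, a maximal surface which is complete, or which is an entire graph, has to be a plane. It is due to Calabi \cite{Ca}, and to Cheng and Yau \cite{CY2} in arbitrary dimension.

Now replace the Euclidean plane by a complete Riemannian surface $(M^2,g)$, and write $\MR$ for $M\times\R$ with the metric $g-dt^2$. Entire maximal graphs correspond to the solutions on $M$ of
\begin{equation}\label{max}
\Div\left(\frac{Du}{\sqrt{1-|Du|^2}}\right)=0,\qquad |Du|<1,
\end{equation}
and the constant solutions give the slices $M\times\{t_0\}$. Albujer and Al\'\i as \cite{AA} proved that if the Gaussian curvature $K$ of $M$ is non-negative, then complete maximal surfaces and entire maximal graphs are totally geodesic, and are slices unless $M$ is flat. Li and Salavessa \cite{LS} extended this to higher codimension. Uniqueness theorems in warped products were later obtained by Romero, Rubio and Salamanca \cite{RRS} for parabolic fibers, under a bound on the hyperbolic angle, and by Rubio and Salamanca \cite{RS} for fibers of finite total curvature. For the dual minimal surface equation, quadratic area growth is known to force \emph{positive} solutions to be constant \cite[Remark 2]{CMMR}. In the other direction, non-trivial entire graphs exist over hyperbolic surfaces; see \cite{Al,AA} for maximal graphs and \cite{MRR} for minimal ones.

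In this paper we show that there is a Calabi-Bernstein theorem with no hypothesis on the curvature and no bound on the solution. Let $A(r)$ be the area of the metric disc of radius $r$ about a fixed point, and put
\[
\A(M)=\limsup_{r\to\infty}\frac{A(r)}{r^2}.
\]
Our first main result, Theorem~\ref{thm:area}, says that if $M$ has finite topology, one end and $\A(M)<2$, then all entire solutions of \eqref{max} are constant. One might expect the threshold to be the Euclidean value $\pi$, but it is not: Example~\ref{ex:two} is a complete plane with $A(r)\sim2r^2$ which carries a non-constant solution. Neither topological hypothesis can be dropped (Theorem~\ref{thm:ends} and Example~\ref{ex:genus}). The proof is a length-area argument in the tradition of Ahlfors \cite{Ah}. The difficulty is that the conformal structures of $M$ and of the graph need not be comparable. We overcome it with an anisotropic weight and a pointwise inequality (Lemma~\ref{lem:point}) which is valid for all slopes.

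Our second main result determines how far the hypothesis $K\geq0$ of \cite{AA} can be relaxed in terms of curvature. Assume that
\begin{equation}\label{log}
\int_M K^-\log(1+r)\,dA<\infty,
\end{equation}
where $K^-=\max(-K,0)$ and $r$ is the distance to a fixed point. Theorem~\ref{thm:iff} states that the slices are the only maximal surfaces which are complete for the Riemannian product metric \emph{if and only if} $\int_MK\,dA>0$. It rests on Theorem~\ref{thm:pi}, according to which the threshold for $\A(M)$ is exactly $\pi$ when $K^-$ is integrable. Rigidity below $\pi$ follows rather quickly from a formula of \cite{AA}; the delicate case is $\A(M)=\pi$. There we prove that \eqref{log} implies the existence of a complete non-constant graph, and that \eqref{log} is also necessary if $K$ has a sign near infinity. We do not decide the critical case when \eqref{log} fails and $K$ changes sign outside every compact set.

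\section{Preliminaries}

Throughout, $(M^2,g)$ is a connected complete Riemannian surface. We write $r$ for the distance to a point $o$, $B_\rho=\{r<\rho\}$, and $L(\rho)$ for the one-dimensional Hausdorff measure of $\{r=\rho\}$, so that $A'=L$ almost everywhere. The curvature measure is $d\mu=K\,dA$. If $M$ has finite topology and one end, $E$ denotes any closed neighbourhood of the end which has smooth boundary and is diffeomorphic to $\mathbb S^1\times[0,\infty)$. The number $\A(M)$ depends only on the metric of $E$.

If $M$ is non-compact and $\int K^-dA<\infty$, then by Huber's theorem \cite{Hu1} $M$ has finite topology, $K$ is integrable, and each end is conformally a punctured disc. In that case \cite{Sh}
\begin{equation}\label{shiohama}
2\A(M)=2\pi\chi(M)-\mu(M).
\end{equation}

We call a spacelike surface $\Sigma$ in $\MR$ \emph{product-complete} if the metric $g'$ induced by $g+dt^2$ is complete. Complete surfaces, properly immersed surfaces and entire graphs all have this property. If $\Pi:\Sigma\to M$ is the projection, then $g'\leq2\Pi^*g$. Hence $\Pi$ is a covering map whenever $\Sigma$ is product-complete, and $\Sigma$ is an entire graph if moreover $M$ is simply connected.

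By a \emph{solution} we mean a smooth solution of \eqref{max}. Given one, put
\[
p=|Du|,\qquad W=(1-p^2)^{-1/2},\qquad q=Wp,\qquad g_u=g-du^2.
\]
Then $W^2=1+q^2$, and the induced metric $g_u$ has area element $dA_u=dA/W$. Equation \eqref{max} says exactly that $u$ is harmonic for $g_u$. On an oriented domain the form $W\!*\!du$ is closed, and a local primitive $v$ is called a conjugate of $u$. The gradient $Dv$ is orthogonal to $Du$ and has norm $q$, and $v$ solves the minimal surface equation $\Div(Dv/W)=0$. This is the duality of \cite{Ca} and \cite[Section 5]{AA}. In a coframe adapted to $Du$ one sees that
\begin{equation}\label{conf}
du^2+dv^2=q^2g_u,\qquad g+dv^2=W^2g_u.
\end{equation}
Thus $f=u+iv$ is holomorphic for $g_u$, and its Jacobian with respect to $g$ is $pq$. The Dirichlet integral of $u$ for $g_u$ over a set $U$ is
\[
\En(u,U)=\int_UWp^2\,dA.
\]

For non-constant $u$ define $\omega=\log\big((1+W)/q\big)\in(0,\infty]$, so that
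\[
p=1/\cosh\omega,\qquad q=1/\sinh\omega,\qquad W=\coth\omega.
\]
Let $\Delta$ and $K_u$ be the Laplacian and the curvature of $g_u$. It is shown in \cite[proof of Theorem 4.1]{AA} that $\Delta\log(1+W)=K_u-WK$. By \eqref{conf}, $\Delta\log q=K_u$ away from the critical points $P$ of $u$, and at such a point $q$ vanishes to the order $m_P$ of the zero of $df$. Therefore, as measures,
\begin{equation}\label{poisson}
-\Delta\omega\,dA_u=\mu+2\pi\sum_Pm_P\,\delta_P.
\end{equation}

For the existence results we use the solvability of the Dirichlet problem \cite{Ge,Ba}. If $\Omega\subset M$ is a compact domain with smooth boundary and $\varphi\in\mathcal C^\infty(M)$ satisfies $|D\varphi|<1$, there is a solution on $\Omega$, smooth and spacelike up to the boundary, which equals $\varphi$ on $\partial\Omega$. It is unique by the comparison principle. By the implicit function theorem it depends continuously, in $\mathcal C^{2,\alpha}$, on the boundary values. We also need a compactness criterion.

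\begin{lemma}\label{lem:comp}
Let $u$ be a solution on an open set $U$ with $\En(u,U)\leq\Lambda$. On any compact subset of $U$, the function $W$ and each covariant derivative of $Du$ are bounded in terms of $\Lambda$, the subset and $(U,g)$ only.
\end{lemma}

\begin{proof}
Take a conjugate $v$ on a small geodesic disc of radius $2\delta$. Since $|Dv|\leq W\leq1+Wp^2$, the integral of $|Dv|$ along some concentric circle of radius between $\delta$ and $2\delta$ is bounded. The maximum principle then bounds the oscillation of $v$ on the disc of radius $\delta$. For solutions of the minimal surface equation, a bound on the oscillation gives an interior bound on the gradient \cite[Theorem 1.1]{Sp}. This bounds $W$, and the rest is elliptic regularity.
\end{proof}

\section{A Calabi-Bernstein theorem without curvature assumptions}

\begin{theorem}\label{thm:area}
Let $M^2$ be a complete Riemannian surface with finite topology and one end. If $\A(M)<2$, then every entire maximal graph in $\MR$ is a slice.
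\end{theorem}

Over a simply connected surface every entire minimal graph is conjugate to an entire maximal graph. Hence we also obtain the following.

\begin{corollary}
Let $M^2$ be a complete Riemannian plane with $\A(M)<2$. Then the slices are the only product-complete maximal surfaces in $\MR$, and the only entire minimal graphs in the Riemannian product $M^2\times\R$.
\end{corollary}

The constant $2$ is optimal in all these statements, by Example~\ref{ex:two}. Theorem~\ref{thm:area} is contained in a more precise result, which will be used again later.

\begin{proposition}\label{prop:pole}
Let $M$ have finite topology, one end and $\A(M)<\infty$, and let $u$ be a non-constant entire solution. Then $f=u+iv$ is single-valued on $E$, the surface $(E,g_u)$ is conformal to $\{\zeta\in\C:|\zeta|\geq1\}$, and $f$ has a pole at $\zeta=\infty$. Its order $d$ satisfies
\[
2\leq2d\leq\A(M).
\]
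\end{proposition}

We need two lemmas. For $w=x+iy$ and $\ell>0$ set
\[
\varrho(w)=\frac{|x|}{|w|^3},\qquad G_\ell(w)=(2\ell-|x|)\frac{|y|}{|w|},
\]
where $G_\ell$ is considered on $U_\ell=\{0<|x|<2\ell,\ y\neq0\}$.

\begin{lemma}\label{lem:point}
For any solution $u$, at the points where $f\in U_\ell$ we have
\[
|D(G_\ell\circ f)|\leq1+\ell^2\varrho(f)\,pq.
\]
\end{lemma}

\begin{proof}
We may assume $p>0$. Since $Du\perp Dv$, we have to show that
\[
p^2(G_\ell)_x^2+q^2(G_\ell)_y^2\leq(1+\ell^2\varrho\,pq)^2.
\]
By homogeneity and symmetry it suffices to treat $G=G_1$ with $0<x<2$ and $y>0$. Divide by $p^2$ and use $q/p=W$, $W^2=1+q^2$ and $p^{-2}=1+q^{-2}$. The inequality becomes
\begin{equation}\label{pt1}
G_x^2+G_y^2-1\leq q^{-2}+2\varrho W+(\varrho^2-G_y^2)q^2.
\end{equation}
Put $c=x^2/|w|^2\in(0,1)$, $b=(2-x)c/x$ and $t=x(2-x)\in(0,1]$. Then
\[
G_x=-\sqrt{1-c}\,(1+b),\qquad G_y=\sqrt c\,b=t\varrho,\qquad \varrho=c^{3/2}/x^2.
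\]
Multiply \eqref{pt1} by $x^2/c$ and write $k=\sqrt c\,q/x$. We obtain the equivalent form
\begin{equation}\label{pt2}
c(4-4x)+(1-c)(4x-3x^2)\leq k^{-2}+2\sqrt{c+x^2k^2}+(1-t^2)ck^2.
\end{equation}
For fixed $x$ and $k$, the left side is affine in $c$ and the right side is concave. So it is enough to check \eqref{pt2} for $c=0$ and $c=1$. For $c=0$, two applications of the arithmetic-geometric mean inequality give
\[
k^{-2}+2xk\geq3x^{2/3}\geq4x-x^2\geq4x-3x^2.
\]
For $c=1$, since $1-t^2\geq1-t=(1-x)^2$,
\[
k^{-2}+2+(1-t^2)k^2\geq2+2|1-x|\geq4-4x.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:growth}
Let $u$ be an entire solution such that $f$ is single-valued and non-constant on $E$. Let $s>0$ be such that $|f|<s$ on $\partial E$, and suppose that every $w$ with $|w|=s$ has at least $d\geq1$ preimages in $E$, counted with multiplicity. Then there are constants $r_0$ and $C$ such that
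\begin{equation}\label{growth}
4d\int_{r_0}^R\frac{d\rho}{L(\rho)}\leq\log\sup_{B_R}|u|+C\qquad\text{for all }R>r_0.
\end{equation}
\end{lemma}

\begin{proof}
For $|w|\geq s$ let $n(w,\rho)$ and $\bar n(w,\rho)$ be the numbers of zeros of $f-w$, with multiplicity, in $E\cap\{r<\rho\}$ and in $E\cap\{r\leq\rho\}$. Both are finite. By Rouch\'e's theorem $n$ is lower semicontinuous and $\bar n$ is upper semicontinuous. By compactness there is $r_0$ with $n(w,r_0)\geq d$ whenever $|w|=s$.

Let $\nu(w,\rho)$ be the number of integers $k\in\{1,\dots,d\}$ with $n<k\leq\bar n$. For $P\in E$ with $|f(P)|\geq s$, let $\vartheta(P)$ be the value of $\nu/(\bar n-n)$ at $(f(P),r(P))$, and put $\vartheta=0$ elsewhere. This Borel function selects the $d$ preimages of each value which are closest to $o$, sharing the weight in case of ties. We have $0\leq\vartheta\leq1$ and, for every regular value $w$ with $|w|\geq s$,
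\begin{equation}\label{weight}
\sum_{f(P)=w,\ r(P)=\rho}\vartheta(P)=\nu(w,\rho),\qquad\sum_{f(P)=w}\vartheta(P)\leq d.
\end{equation}

Fix $\rho>r_0$, and let $\gamma$ be a simple curve in $\{|w|\geq s\}$ going from the circle $|w|=s$ to infinity. Along $\gamma$ the function $n(\cdot,\rho)$ is initially at least $d$ and eventually zero. For each $k\in\{1,\dots,d\}$ there is, by semicontinuity, a first point where $n<k$, and at that point $\bar n\geq k$. Hence
\begin{equation}\label{cross}
\sum_{w\in\gamma}\nu(w,\rho)\geq d.
\end{equation}

For $0<c<2\ell$, the level set $\{G_\ell=c\}$ is given by
\[
|w|=|x|\left(1-\frac{c^2}{(2\ell-|x|)^2}\right)^{-1/2},\qquad0<|x|<2\ell-c.
\]
It consists of four curves, one in each quadrant, along which $|w|$ increases from $0$ to $\infty$. Except for countably many $c$, they contain no critical value of $f$. By \eqref{weight} and \eqref{cross}, the sum of $\vartheta$ over $\{r=\rho\}\cap\{G_\ell\circ f=c\}$ is then at least $4d$. We integrate in $c$, using the coarea inequality on $\{r=\rho\}$ and Lemma~\ref{lem:point}. For almost every $\rho>r_0$ and every $\ell>0$ this gives
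\[
8d\,\ell\leq L(\rho)+\ell^2I(\rho),\qquad I(\rho)=\int_{\{r=\rho\}}\vartheta\,\varrho(f)\,pq\,d\mathcal H^1.
\]
Since $\ell$ is arbitrary, $I(\rho)\geq16d^2/L(\rho)$.

On the other hand, let $m=\sup_{B_R}|u|\geq s$. Recall that $pq$ is the Jacobian of $f$, and note that $\int_\R\varrho\,dy=2/|x|$. The coarea formula, the area formula and \eqref{weight} give
\[
\int_{r_0}^RI(\rho)\,d\rho\leq d\int_{\{|w|\geq s,\ |x|\leq m\}}\varrho\,dx\,dy=d\,(4\log m+C).
\]
The two estimates for $I$ together prove \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pole}]
By the divergence theorem on $M\setminus E$, the flux of $WDu$ through $\partial E$ vanishes. So $v$ is single-valued on $E$.

We next use a standard area estimate for minimal graphs (compare \cite{LW}). Let $v_R$ be the truncation of $v$ at the levels $\pm R$. Let $\eta$ be a cutoff equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$, with $|D\eta|\leq1/R$. Test $\Div(Dv/W)=0$ on $E$ with $\eta v_R$. Since $|Dv|/W<1$ and $W\leq1+|Dv|^2/W$, we get
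\[
\int_{E\cap B_R\cap\{|v|<R\}}W\,dA\leq2A(2R)+R\,\mathrm{Length}(\partial E)=O(R^2).
\]
Thus the complete metric $g+dv^2$ on $E$ has at most quadratic area growth, and the end is parabolic \cite{CY1}. By \eqref{conf}, $(E,g_u)$ is conformal to $\{|\zeta|\geq1\}$.

The singularity of $f$ at infinity is not removable, for otherwise $u$ would extend to a non-constant harmonic function on a closed surface. If it is a pole of order $d$, then Lemma~\ref{lem:growth} applies with this $d$ and any large $s$. If it is essential, then by Picard's theorem the lemma applies with every $d$. It remains to see that \eqref{growth} implies $2d\leq\A(M)$.

Let $a>\A(M)$. Integration by parts gives $\int_{r_0}^RL(\rho)\rho^{-2}d\rho\leq2a\log R+C$. By the Cauchy-Schwarz inequality,
\[
\int_{r_0}^R\frac{d\rho}{L(\rho)}\geq\frac{\log^2(R/r_0)}{2a\log R+C}.
\]
Since $|Du|<1$, we have $\sup_{B_R}|u|\leq R+|u(o)|$. Letting $R\to\infty$ in \eqref{growth}, we conclude that $2d\leq a$.
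\end{proof}

\begin{remark}
If $M$ is a plane, the proof of Lemma~\ref{lem:growth} works with $M$ in place of $E$, with $f(o)=0$, $s$ small and $d=1$. So on \emph{any} complete plane a non-constant entire solution satisfies, for some $c>0$ and all large $R$,
\[
R\geq\sup_{B_R}|u-u(o)|\geq c\exp\left(4\int_1^R\frac{d\rho}{L(\rho)}\right).
\]
\end{remark}

\section{Total curvature and Calabi-Bernstein theorem}

We now state the necessary and sufficient condition announced in the Introduction.

\begin{theorem}\label{thm:iff}
Let $M^2$ be a complete Riemannian surface satisfying \eqref{log}. Then every product-complete maximal surface in $\MR$ is a slice if and only if $\int_MK\,dA>0$. If $\int_MK\,dA\leq0$ and $M$ is not flat, there is a product-complete maximal surface which is not totally geodesic. When $M$ is simply connected, it can be chosen to be a complete entire graph.
\end{theorem}

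For the sufficiency of $\int K\,dA>0$ we will only use that $K^-$ is integrable. The theorem contains the Calabi-Bernstein theorems of \cite{AA} for non-flat $M$; the flat case lifts to the classical theorem in $\R^3_1$. Its non-parametric counterpart reads as follows.

\begin{theorem}\label{thm:pi}
Let $M^2$ be a complete Riemannian surface with one end and $\int_MK^-dA<\infty$.
\begin{enumerate}
\item[(i)] If $\A(M)<\pi$, every entire solution is constant.
\item[(ii)] If $\A(M)>\pi$, or if $\A(M)=\pi$ and \eqref{log} holds, there is a non-constant entire solution. Under \eqref{log} it can be chosen with complete graph.
\item[(iii)] If $\A(M)=\pi$ and $K$ does not change sign outside a compact set, there is a non-constant entire solution if and only if \eqref{log} holds.
\end{enumerate}
\end{theorem}

For instance, consider a plane $dr^2+h(r)^2d\theta^2$ with $h'=1-1/\log r$ for large $r$. It has integrable curvature, total curvature zero and $K<0$ near infinity, and it violates \eqref{log}. By (iii) it carries only constant solutions. Hence \eqref{log} cannot be replaced by $\int K^-dA<\infty$ in Theorem~\ref{thm:iff}.

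Part (ii) is proved in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:pi} (i) and (iii)]
Let $u$ be a non-constant entire solution, and take $\zeta$ and $d$ from Proposition~\ref{prop:pole}. The gradient of $u$ has finitely many zeros $P$, of index $-m_P$. On the closed surface $M\cup\{\infty\}$ it has index $d+1$ at $\infty$. By the Poincar\'e-Hopf theorem, $\sum m_P=d-\chi(M)$.

Let $\bar\omega(t)$ be the mean of $\omega$ on $|\zeta|=e^t$. Integrating \eqref{poisson} over $M\setminus\{|\zeta|>e^t\}$ and using \eqref{shiohama}, we find for large $t$
\begin{equation}\label{mean}
2\pi\bar\omega'(t)=2\big(\A(M)-\pi d\big)+\mu(\{|\zeta|>e^t\}).
\end{equation}
The last term tends to zero and $\bar\omega>0$. Hence $\A(M)\geq\pi d\geq\pi$, which proves (i).

In (iii), sufficiency is part of (ii), and \eqref{log} is automatic if $K\geq0$ near infinity. So suppose that $\A(M)=\pi$, that $K\leq0$ near infinity and that $u$ is non-constant. Then $d=1$. Integrating \eqref{mean} and using $\bar\omega>0$, we see that $\bar\omega$ is bounded for large $t$ and that
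\[
\int_EK^-\log|\zeta|\,dA<\infty.
\]
Near infinity $\omega$ is positive and subharmonic. The mean value inequality on the discs of centre $\zeta$ and radius $|\zeta|/2$ shows that it is bounded there. By \eqref{conf}, $g\leq\cosh^2\!\omega\,|df|^2\leq C|d\zeta|^2$ near infinity. Therefore $r\leq C|\zeta|$, and \eqref{log} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Suppose $\mu(M)>0$, and let $\Sigma$ be a product-complete maximal surface. If $M$ is compact, it is a sphere or a projective plane. Then $\Sigma$ is compact and its height function, being harmonic, is constant. If $M$ is not compact, \eqref{shiohama} shows that it is a plane with $\A(M)<\pi$. Then $\Sigma$ is an entire graph and Theorem~\ref{thm:pi} (i) applies.

Suppose $\mu(M)\leq0$. If $M$ is simply connected, it is a plane with $\A(M)\geq\pi$, and Theorem~\ref{thm:pi} (ii) gives a complete non-constant graph. Otherwise $\pi_1(M)$ contains an orientation-preserving element of infinite order, and the corresponding covering surface is a cylinder. By Theorem~\ref{thm:ends} below, this cylinder carries a non-constant solution. Its graph is a product-complete maximal surface immersed in $\MR$.

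Finally, a graph is totally geodesic only if $Du$ is parallel \cite[Section 5]{AA}, and a surface with a non-zero parallel vector field is flat.
\end{proof}

\section{Existence results for entire maximal graphs}

We begin with surfaces having several ends, where no geometric hypothesis is needed.

\begin{theorem}\label{thm:ends}
Every complete Riemannian surface with at least two ends carries a non-constant entire solution.
\end{theorem}

\begin{proof}
Choose a compact smooth curve $\Gamma$, possibly disconnected, which divides $M$ into two unbounded open sets $M_\pm$ with common boundary $\Gamma$. Let $\Omega$ be a compact smooth domain containing $\Gamma$ in its interior, and put $F_\pm=M_\pm\setminus\operatorname{int}\Omega$. The distance $\delta$ from $F_-$ to $F_+$ is realized by a geodesic $\gamma$ in $\Omega$.

For $0\leq s<\delta$, smoothing a truncated distance function gives $\varphi$ with $|D\varphi|<1$, $\varphi=0$ on $F_-$ and $\varphi=s$ on $F_+$. Let $u_s$ be the solution on $\Omega$ with these boundary values, and let $\Phi(s)$ be the flux of $WDu_s$ through $\Gamma$ towards $M_+$. The function $\Phi$ is continuous and $\Phi(0)=0$. Testing \eqref{max} with truncations of $u_s$, we get
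\[
\En(u_s,\{a<u_s<b\})=(b-a)\Phi(s),\qquad0\leq a<b\leq s.
\]
Hence $\En(u_s,B)\leq2\rho\,\Phi(s)$ for every metric ball $B\subset\Omega$ of radius $\rho$.

If $\Phi(s)\leq1$ for all $s<\delta$, Lemma~\ref{lem:comp} would keep $|Du_s|$ away from $1$ on a fixed subarc of $\gamma$. This is impossible as $s\to\delta$. So $\Phi(s)=1$ for some $s$. Now let $\Omega$ exhaust $M$. By Lemma~\ref{lem:comp}, after subtracting constants, a subsequence of these solutions converges smoothly to an entire solution with flux $1$ through $\Gamma$.
\end{proof}

With one end there is no flux to normalize, and the problem is to keep approximate solutions from becoming either constant or lightlike in the limit. The next estimate shows that a small slope along $\partial E$ propagates to infinity. The conformal structures of $g$ and $g_u$ are comparable only where the slope is controlled, so both facts have to be proved together.

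\begin{lemma}\label{lem:prop}
For every $N>0$ there are $\varepsilon\in(0,1)$ and $\tau>0$ with the following property. Let $M$, $u$ and $\zeta$ be as in Proposition~\ref{prop:pole}. Suppose that $(E,g)$ is conformal to $\{|z|\geq1\}$, that
\begin{equation}\label{N}
|\mu|(E)\leq N,\qquad\int_1^\infty\big[\mu(\{|z|>R\})\big]^-\,\frac{dR}R\leq N,
\end{equation}
and that $|Du|\leq\varepsilon$ on $\partial E$. Then
\begin{enumerate}
\item[(a)] $\omega\geq3$ on $\{|\zeta|=e^t\}$ for all $t>0$ outside a set of finite measure;
\item[(b)] $\{|z|\leq2^k\}\subset\{|\zeta|\leq e^{k\tau}\}$ in $E$, for every integer $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=N+8$, $T=\tau N+4$ and $\varepsilon=1/\cosh T$, so that $\omega\geq T$ on $\partial E$. In the coordinate $\zeta$, consider the Green potential
\[
V_\mu(\zeta)=\frac1{2\pi}\int_E\log\left|\frac{1-\zeta\bar\xi}{\zeta-\xi}\right|d\mu(\xi).
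\]
Let $\mu'$ be the restriction of $\mu^+$ to a compact set. By \eqref{poisson}, the function $\omega+V_{\mu^-}-V_{\mu'}$ is superharmonic. It is bounded below, and it is at least $T$ on $\partial E$. Since $E$ is parabolic, it is at least $T$ everywhere. Letting the compact set exhaust $E$, we obtain
\begin{equation}\label{lower}
\omega\geq T+V_\mu.
\end{equation}

The mean $m(t)$ of $V_\mu$ on $|\zeta|=e^t$ equals $\frac1{2\pi}\int\min(t,\log|\xi|)\,d\mu(\xi)$. Thus
\[
m(0)=0,\qquad2\pi m'(t)=\mu(\{|\zeta|>e^t\}).
\]
The oscillation of $\log|\zeta-\xi|$ on that circle is $h(t-\log|\xi|)$, where $h(t)=\log\coth(|t|/2)$. That of $\log|1-\zeta\bar\xi|$ is $h(t+\log|\xi|)$. Since $\int_\R h=\pi^2/2$, the oscillation of $V_\mu$ has integral at most $N$ over $t>0$. By \eqref{lower}, there is a set $Z$ of measure at most $N$ such that
\begin{equation}\label{good}
\omega\geq T+m(t)-1\quad\text{on }|\zeta|=e^t,\qquad t\notin Z.
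\end{equation}

Let $\mathcal R_k=\{(k-1)\tau<\log|\zeta|<k\tau\}$. We prove by induction on $k\geq1$ that $m\geq-\tau N$ on $[0,k\tau]$, and that $\mathcal R_k$ contains a round annulus $\{R_k\leq|z|\leq2R_k\}$.

Assume that such annuli exist for all $i<k$. If $(i-1)\tau<t<i\tau$ and $R_i\leq R\leq2R_i$, the sets $\{|\zeta|>e^t\}$ and $\{|z|>R\}$ differ only inside $\mathcal R_i$. Averaging over $R$, we get
\[
2\pi m'(t)\geq-\frac1{\log2}\int_{R_i}^{2R_i}\big[\mu(\{|z|>R\})\big]^-\frac{dR}R-|\mu|(\mathcal R_i).
\]
The intervals $[R_i,2R_i]$ are disjoint, and on $[(k-1)\tau,k\tau]$ we have $2\pi m'\geq-N$. Hence, by \eqref{N},
\[
2\pi m\geq-\tau N\left(\frac1{\log2}+2\right)\geq-2\pi\tau N\quad\text{on }[0,k\tau].
\]
By \eqref{good}, $\omega\geq3$, and so $W\leq2$, on the circles $|\zeta|=e^t$ of $\mathcal R_k$ with $t\notin Z$.

Write $\zeta=e^{t+i\theta}$ and $g_u=\lambda^2(dt^2+d\theta^2)$. Recall that $g\leq W^2g_u$ and $dA=W\lambda^2dt\,d\theta$. If a density $\beta\geq0$ has integral at least $1$, for the arc length of $g$, along one of these circles, then
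\[
1\leq\left(\int\beta W\lambda\,d\theta\right)^2\leq4\pi\int\beta^2W\lambda^2\,d\theta.
\]
So these circles form a family whose modulus for $g$ is at least $(\tau-N)/4\pi=2/\pi$. Consequently $\mathcal R_k$, viewed in the $z$-plane, is conformal to a round annulus whose radii have ratio at least $e^4$.

Let $a$ be the largest value of $|z|$ on the bounded component of $\C\setminus\mathcal R_k$, which contains $0$, and let $b$ be the smallest value on the unbounded component. Teichm\"uller's modulus theorem \cite[Chapter 4]{Ah} gives $e^4\leq16(1+b/a)$. Therefore $b>2a$, and the induction is complete.

Now (a) follows from \eqref{good}, and (b) follows from $R_1>1$ and $R_{k+1}>2R_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi} (ii)]
\emph{Step 1: metrics which are Euclidean at infinity.} Write $E=\{|z|\geq1\}$, $g=e^{2\phi}|dz|^2$ and $z=e^{\sigma+i\theta}$. Let $\bar\phi(\sigma)$ be the mean of $\phi$ in $\theta$. Extend $\phi$ smoothly to $\C$. This gives a complete metric with finite curvature measure $\mu_0$, and by a theorem of Huber \cite{Hu2},
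\[
\phi(z)=\mathrm{const}+\frac1{2\pi}\int_\C\log\frac{|\xi|}{|z-\xi|}\,d\mu_0(\xi).
\]
Hence the Euclidean gradient of $\phi$ has $L^1$ norm $O(R)$ on $\{|z|<R\}$, so that
\begin{equation}\label{W11}
\int_{\sigma_0}^{\sigma_0+1}\!\!\int_0^{2\pi}\big(|\phi_\sigma|+|\phi_\theta|\big)\,d\theta\,d\sigma\leq C\qquad\text{for all }\sigma_0\geq0.
\end{equation}
Green's formula and \eqref{shiohama}, applied to this plane, give
\begin{equation}\label{phimean}
2\pi\bar\phi'(\sigma)=2\big(\A(M)-\pi\big)+\mu(\{|z|>e^\sigma\}).
\end{equation}

We claim that $\int_0^\infty(\bar\phi')^-d\sigma<\infty$. This is clear if $\A(M)>\pi$. Suppose then that \eqref{log} holds, with $\A(M)\geq\pi$. By \eqref{W11}, we have $\phi\geq\bar\phi(\sigma)-C$ on the whole circle $|z|=e^{\sigma'}$ for a set of $\sigma'\in[\sigma-1,\sigma]$ of measure at least $1/2$. Also $\liminf\bar\phi'\geq0$. So for large $\sigma$ we have $r\geq ce^{\sigma+\bar\phi(\sigma)}\geq e^{\sigma/2}$ on $|z|=e^\sigma$, and \eqref{log} yields
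\begin{equation}\label{logz}
\int_0^\infty\mu^-(\{|z|>e^\sigma\})\,d\sigma=\int_E\log|z|\,d\mu^-<\infty.
\end{equation}
The claim now follows from \eqref{phimean}.

Fix a smooth function $\eta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $j\geq1$ define a metric $g_j$ on $M$ by replacing $\phi$ with
\[
\phi_j=\bar\phi(j)+\eta(\sigma-j)\big(\phi-\bar\phi(j)\big).
\]
Then $g_j=g$ outside $\{\sigma>j\}$, and $g_j$ is Euclidean near infinity, so $\A(M,g_j)=\pi$. By \eqref{W11} and the Poincar\'e inequality, $\phi-\bar\phi(j)$ is bounded in $W^{1,1}([j,j+1]\times\mathbb S^1)$. Hence the curvature measures $\mu_j$ have uniformly bounded total variation. Moreover $\mu_j(\{|z|>e^\sigma\})=2\pi\bar\phi_j'(\sigma)$, which equals $2\pi\bar\phi'(\sigma)$ for $\sigma\leq j$ and vanishes for $\sigma\geq j+1$. By the claim, all the $g_j$ satisfy \eqref{N} with one constant $N$. If \eqref{log} holds, then by \eqref{logz} we may assume that $g$ satisfies it too. Take $\varepsilon$ and $\tau$ from Lemma~\ref{lem:prop}.

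\smallskip
\emph{Step 2: each $g_j$ has an entire solution $u_j$ with $\max_{\partial E}|Du_j|=\varepsilon$.} In this step $j$ is fixed and everything refers to $g_j$. By cutting off a Euclidean coordinate, we find a smooth function $\varphi_0$ on $M$ with $|D\varphi_0|\leq4$ which is linear, of slope $1$, near infinity. For $0\leq s\leq1/8$ put $\varphi=s\varphi_0$. For large $R$, let $u=u_{s,R}$ be the solution on $\Omega_R=M\setminus\{|z|>R\}$ with boundary values $\varphi$.

Let $X=D\varphi/\sqrt{1-|D\varphi|^2}$ and $Q=\langle WDu-X,Du-D\varphi\rangle$. The function $\Div X$ is supported in a fixed compact set and has integral zero. The oscillation of $u-\varphi$ on that set is bounded, since $|Du-D\varphi|<2$. Therefore
\[
\int_{\Omega_R}Q\,dA=\int_{\Omega_R}(u-\varphi)\Div X\,dA\leq C_j,
\]
independently of $s$ and $R$. The Hessian of $Y\mapsto-\sqrt{1-|Y|^2}$ is at least the identity, so $Q\geq|Du-D\varphi|^2$. Also $Wp^2\leq3Q+C$, as one sees from $|D\varphi|\leq1/2$ by treating the cases $p\geq3/4$ and $p<3/4$ separately. By Lemma~\ref{lem:comp}, any sequence $u_{s_i,R_i}$ with $R_i\to\infty$ subconverges smoothly, up to constants, to an entire solution.

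Consider such a limit $u$ with $s=1/8$. Then $Du-D\varphi\in L^2$, and $\En(u,B)$ is uniformly bounded over unit balls $B$. By Lemma~\ref{lem:comp}, $D^2u$ is bounded on the Euclidean end. Hence $|Du|\to1/8$ at infinity. Since $1/\cosh3<1/8$, conclusion (a) of Lemma~\ref{lem:prop} fails, and so $\max_{\partial E}|Du|>\varepsilon$.

It follows that $\max_{\partial E}|Du_{1/8,R}|>\varepsilon$ for all large $R$. As $u_{0,R}=0$, by continuity there is $s_R$ with $\max_{\partial E}|Du_{s_R,R}|=\varepsilon$. We let $u_j$ be a limit of these solutions.

\smallskip
\emph{Step 3: the limit $j\to\infty$.} Apply Proposition~\ref{prop:pole} to $u_j$, and call $f_j$ and $\zeta_j$ the resulting function and coordinate. Since $2d\leq\pi$, the pole of $f_j$ is simple. Normalize $f_j$ to vanish at a point of $\partial E$. Then $|f_j|\leq C$ on $\partial E$, with $C$ independent of $j$. By the maximum principle, $|f_j|\leq C|\zeta_j|$ on $E$ and $|u_j|\leq C$ on $M\setminus E$. Caccioppoli's inequality for the harmonic function $u_j$, with a cutoff varying in $\rho<|\zeta_j|<2\rho$, gives
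\[
\En\big(u_j,M\setminus\{|\zeta_j|>\rho\}\big)\leq C\rho^2,\qquad\rho\geq1.
\]
By Lemma~\ref{lem:prop} (b), $\En(u_j,\cdot)$ is uniformly bounded on every compact subset of $M$. By Lemma~\ref{lem:comp}, a subsequence converges to an entire solution $u$ for $g$ with $\max_{\partial E}|Du|=\varepsilon$. In particular $u$ is not constant.

If \eqref{log} holds, Lemma~\ref{lem:prop} (a) applies to $u$ itself. We have $g_u=\sinh^2\!\omega\,|df|^2$, and $|df/d\zeta|$ is bounded away from zero near the pole. A divergent curve crosses all large circles $|\zeta|=e^t$, so by (a) it has infinite length. Thus the graph is complete.
\end{proof}

\section{Entire maximal graphs over surfaces with small area growth}

Our examples start from the graph instead of the base. If $u$ is harmonic on a surface $(M,g_0)$ and $g=g_0+du^2$, then $g_u=g_0$, so $u$ is a solution on $(M,g)$. In particular, for any smooth $\lambda>0$ on $\R^2$, the function $u=x$ is a solution for
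\begin{equation}\label{model}
g=(1+\lambda^2)\,dx^2+\lambda^2\,dy^2.
\end{equation}
Its graph is not totally geodesic unless $\lambda$ is constant. We choose $\lambda$ so that a prescribed function $\rho$ has unit gradient, that is,
\begin{equation}\label{eikonal}
\frac{\rho_x^2}{1+\lambda^2}+\frac{\rho_y^2}{\lambda^2}=1.
\end{equation}
The left side is strictly decreasing in $\lambda$. So \eqref{eikonal} determines a smooth positive $\lambda$ wherever $\rho_y\neq0$ or $|\rho_x|>1$.

\begin{example}\label{ex:two}
We construct a complete plane with $A(r)/r^2\to2$ which carries a non-constant entire solution. Let $\epsilon(\rho)$ be smooth, positive and non-increasing, equal to $1$ near $0$ and to $e^{-\rho}$ for large $\rho$. Put
\[
a(\rho)=\int_0^\rho(1+\epsilon^2)^{-1/2},\qquad b(\rho)=\rho/\epsilon(\rho),
\]
and define $\rho(x,y)$ by the foliation by ellipses $(x,y)=(a(\rho)\cos\theta,b(\rho)\sin\theta)$. Then
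\[
\rho_x=\frac{\cos\theta}S,\qquad\rho_y=\frac{a\sin\theta}{bS},\qquad S=a'\cos^2\theta+\frac{ab'}b\sin^2\theta.
\]
Where $\rho_y=0$ we have $|\rho_x|=1/a'>1$, so \eqref{eikonal} defines $\lambda$ away from the origin. Near the origin $\rho^2=2x^2+y^2$ and $\lambda=1$. Thus \eqref{model} is a smooth metric on $\R^2$. Since $\rho$ is proper and has unit gradient, the metric is complete and $\rho$ is the distance from the origin.

Write $\lambda=m\epsilon$. Then \eqref{eikonal} reads
\[
\frac{\cos^2\theta}{1+m^2\epsilon^2}+\frac{a^2\sin^2\theta}{\rho^2m^2}=S^2.
\]
As $\rho\to\infty$ we have $a'\to1$, $a/\rho\to1$ and $ab'/b\to\infty$. For large $\rho$ this gives $S^2\geq a'^2+\sin^2\theta$, which is at least the value of the left side at $m=1$. Hence $m\leq1$. If $\sin\theta\neq0$, then $S\to\infty$ and so $m\to0$. By dominated convergence,
\[
\frac{L(\rho)}\rho=\int_0^{2\pi}\sqrt{(1+\lambda^2)\frac{a^2}{\rho^2}\sin^2\theta+m^2\cos^2\theta}\;d\theta\longrightarrow\int_0^{2\pi}|\sin\theta|\,d\theta=4.
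\]
Therefore $A(r)/r^2\to2$, and the constant in Theorem~\ref{thm:area} is optimal.

Now pull back $u$ and $g_u$ by $\zeta\mapsto\zeta^d$, and make the conformal factor positive near $0$. This gives a plane with $\A=2d$ and a solution with a pole of order $d$. So Proposition~\ref{prop:pole} is sharp for every $d$.
\end{example}

\begin{example}
The constant $2$ cannot be increased even if one assumes that $|K|=O(r^{-2})$ and $\sup|Du|<1$, in which case the graph is complete. Let $0<a<1$ and $b>0$. Round off the corners of the rectangle $[-a,a]\times[-b,b]$ to obtain a smooth convex curve $\Gamma$. Let $\rho$ be homogeneous of degree one and equal to $1$ on $\Gamma$. Where $\rho_y=0$ we have $|\rho_x|=1/a>1$. Hence \eqref{eikonal} defines a positive function $\lambda$, homogeneous of degree zero, which we smooth near the origin.

The metric \eqref{model} is complete, and by homogeneity $|K|=O(r^{-2})$ and $\sup|Du|<1$. Since $r=\rho+O(1)$, the number $2\A$ is the length of $\Gamma$ for the homogeneous metric. On the horizontal sides $\lambda=1/b$, and on the vertical sides $\lambda^2=a^{-2}-1$. On the rounded corners $\lambda^2\leq\rho_x^2+\rho_y^2$ stays bounded. So, as the corners shrink,
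\[
\A\longrightarrow2a\sqrt{1+b^{-2}}+2b\sqrt{a^{-2}-1}.
\]
This is as close to $2$ as we wish if we first take $b$ large and then $a$ close to $1$.
\end{example}

\begin{example}\label{ex:genus}
Finite topology is needed in Theorem~\ref{thm:area}. Let $\ell_n=2^{-n}$, and consider the following flat cylinders, with axial coordinate $x$. Take one of circumference $\ell_0$ over $[-1,1]$. For each $n\geq1$ take one of circumference $\ell_n$ over $[-n,n]$, and two of circumference $\ell_0+\dots+\ell_n$, over $[n,n+1]$ and $[-n-1,-n]$. At $x=\pm n$, join the two inner boundary circles at a point, and glue the resulting figure eight isometrically to the outer boundary circle.

We obtain a Riemann surface of infinite genus with one end, on which $x$ is harmonic. It has a complete flat metric with cone points. Enlarge this metric conformally near the cone points to a smooth metric $g_0$, adding only a finite amount of area. Then $u=x$ is a non-constant solution for the complete metric $g=g_0+dx^2\leq2g_0$. Since $|x|\leq r+C$ and $\sum\ell_n<\infty$, we have $A(r)=O(r)$, so $\A=0$.
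\end{example}

\end{document}
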